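\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\fd}{\mathfrak d}
\newcommand{\one}{\mathbf 1}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\hT}{\widehat T}
\allowdisplaybreaks

\begin{document}
\title[Optimal real-time detection in RCA models]{Optimal real-time changepoint
detection in random coefficient autoregressive models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 62L10; Secondary 62M10}
\keywords{Sequential changepoint detection, Random Coefficient AutoRegression,
detection delay, bubbles, adaptivity.}

\begin{abstract}
We determine how quickly a change in the autoregressive parameter of a Random
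Coefficient AutoRegressive (RCA) sequence can be detected in real time, for every
combination of stationary, boundary and explosive regimes before and after the
change. Along almost every path, the smallest attainable worst-case expected delay
for a change at time $k$ is $\fd\ln k$ to first order. The constant $\fd$ is an
explicit function of two Kullback--Leibler numbers, the Lyapunov exponents and the
tail index of the data, and it can jump at the boundary of stationarity. The lower
bound applies to all procedures, including those which know both regimes exactly.
It is attained by a single detector, which needs no training sample and is told
neither the coefficients, nor the error distributions, nor the regimes. The same
detector controls, non-asymptotically, the probability of ever raising a false
alarm under heteroskedasticity of unknown form, provided that the errors are
conditionally symmetric or obey a conservative variance bound. Thus, to first
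order, neither ignorance of the model nor robustness has any cost.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

This paper asks how quickly one can detect, in real time, a change in the
autoregressive parameter of the RCA(1) sequence
\begin{equation}\label{model}
y_i=\begin{cases}
(\beta_0+\epsilon_{i,1})y_{i-1}+\epsilon_{i,2},&\text{if }1\le i\le k,\\
(\beta_A+\epsilon_{i,1})y_{i-1}+\epsilon_{i,2},&\text{if }i>k,
\end{cases}
\end{equation}
started at a fixed number $y_0$. The observations arrive one by one, with no final
date, and the hypotheses are
\begin{align}
H_0&:\ k=\infty,\label{null}\\
H_A&:\ k<\infty\ \text{ and }\ \Delta=\beta_A-\beta_0\neq0.\label{alt}
\end{align}
A detector is a stopping time $T$ of the filtration $\{\cF_i\}$ of the
observations, where $\cF_0$ may contain an independent randomisation. Let $P_k$ be
the law of the data when the change is at $k$; it agrees with $P_\infty$ on
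$\cF_k$. As in Chu et al.\ (1996), we require $P_\infty\{T<\infty\}\le\alpha$. We
measure speed by
\begin{equation}\label{delay}
D_k(T)=E_k\left[(T-k)^+\mid\cF_k\right].
\end{equation}
This is a function of the pre-change path: it is the delay to be expected, given
what has been seen so far, should the change occur now.

An RCA sequence (Nicholls and Quinn, 1982) is stationary, explosive, or on the
boundary between the two, according to the sign of its Lyapunov exponent.
Inference on $\beta_0$ does not require knowing which case obtains (Aue and
Horv\'ath, 2011). Horv\'ath and Trapani (2021) build on this to obtain
retrospective CUSUM tests which are meant for all three cases and for
heteroskedastic errors. They single out the sequential detection of the start and
the collapse of bubbles as the leading extension of their theory, and they take it
up in Horv\'ath and Trapani (2023). That paper derives the null limits of weighted
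CUSUM and Page-CUSUM detectors, and notes that the literature on bubble monitoring
(e.g.\ Phillips et al., 2015) offers no optimality results. Its detectors react
very fast to a change at the start of monitoring. At later dates, however, their
boundaries are at least of the order of the square root of the sample size.

The theory of optimal detection has developed under other assumptions. For
independent data with known laws, the CUSUM of Page (1954) is optimal (Lorden,
1971; Moustakides, 1986). Lai (1998) shows its asymptotic optimality for dependent
data whose normalised log-likelihood ratio converges to one constant, uniformly
over the pre-change history; Mei (2006) shows that optimality can fail for other
dependent data. Pergamenchtchikov and Tartakovsky (2018, 2019) treat ergodic Markov
models, including stable autoregressions, with a known pre-change law, and Gulaguli
et al.\ (2025) consider unknown ergodic Markov sources. These results do not settle
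the problem for \eqref{model}. There, either regime may be non-ergodic, and the
rate at which information arrives depends on the level of the series at the time of
the change.

\bigskip
\textit{Contribution of this paper}
\bigskip

We solve the problem to first order, for fixed changes. There are three
contributions.

First, we find the limit of what is possible. For every detector, on almost every
path without a false alarm,
\begin{equation}\label{headline}
\limsup_{k\to\infty}\frac{D_k(T)}{\ln k}\ \ge\
\fd=\max\left\{\frac{1}{I_\infty+\kappa\gamma_A^-},\ \frac{\theta}{I_A}\right\}.
\end{equation}
Here $I_\infty$ and $I_A$ are the information per observation at very high levels
and in the post-change equilibrium, $\gamma_A^-$ is the negative part of the
post-change Lyapunov exponent, and $\kappa$ is the pre-change tail index. The
number $\theta$ equals $1$, $1/2$ or $0$ according as the pre-change regime is
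stationary, on the boundary or explosive. The error distributions may change
together with the coefficient.

Second, we construct one detector which attains \eqref{headline} in all these
models at once, whatever the coefficients and the error densities. It is also
optimal at all change dates outside a set of density zero.

Third, this detector has level $\alpha$ over an infinite horizon, with no
asymptotic approximation, under heteroskedasticity of unknown form. It achieves
this by separating speed from validity. A family of CUSUM charts, none of which is
assumed to be valid, only decides when a robust test may spend its error
probability. We show that this confirmation adds a bounded amount to the delay.

Section \ref{detector} defines the detector. Section \ref{optimal} gives the
optimal delay, and Section \ref{hetero} deals with heteroskedasticity. Section
\ref{conclusions} discusses the scope of the results. Technical lemmas and proofs
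are in Appendices \ref{lemmas} and \ref{proofs}.

NOTATION. We write $\jb{y}=(1+y^2)^{1/2}$, $x^+=\max(x,0)$ and $x^-=(-x)^+$, with
the conventions $1/\infty=0$ and $\infty\cdot0=0$. The density of a set of integers
is the limit of the fraction of $\{1,\dots,n\}$ that it occupies; the upper density
is the corresponding upper limit. Constants $C$ may differ between occurrences.

\section{The detector}\label{detector}

The detector has two layers. The first looks for anything unusual, using the
rescaled observations
\[
v_i=\frac{y_i}{\jb{y_i}},\qquad z_i=\frac{y_i}{\jb{y_{i-1}}},\qquad
w_i=\frac{z_i}{\jb{z_i}} .
\]
A \emph{chart} is a triple $(g,q,r)$, where $g$ is a polynomial in two variables
with rational coefficients, and $q>0$ and $r$ are rational numbers. We fix an
enumeration $j=1,2,\dots$ of all charts. The $j$-th chart has the weighted CUSUM
statistic $R_{j,0}=0$,
\begin{equation}\label{chart}
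R_{j,t}=\max_{0\le s<t}\ \frac{\jb{y_s}^{r}}{(s+1)^{q}}
\exp\left(\sum_{i=s+1}^{t}g(v_{i-1},w_i)\right),\qquad t\ge1.
\end{equation}
Note that the weight of a candidate date $s$ depends on the level of the series at
that date. The chart \emph{flags} at $t$ if $R_{j,t}\ge1$, and $N_{j,t}$ is the
number of its flags up to and including $t$. A flag is not an alarm. It releases a
share of the error probability, namely
\begin{equation}\label{budget}
a_t=\frac{1}{2(t+1)(t+2)}+\frac12\sum_{j=1}^{t}
\frac{\one\{R_{j,t}\ge1\}}{j(j+1)N_{j,t}(N_{j,t}+1)},\qquad t\ge0,
\end{equation}
with $0/0=0$. On every path $\sum_{t\ge0}a_t\le1$. A chart which flags too often
uses up only its own share.

The second layer tests whether one value of the coefficient can explain all the
data. It is based on the weighted least squares residuals
\[
x_i(b)=\frac{y_{i-1}(y_i-by_{i-1})}{1+y_{i-1}^2},\qquad b\in\mathbb R .
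\]
Let $\psi(x)=\max\{-1,\min(x,1)\}$ and $\phi(x)=\psi(x)-\psi^2(x)/2$. Fix a constant
$B\ge1$, put $\lambda_l=2^{-l}$, and define
\begin{equation}\label{evalue}
M^\pm_{s,t}(b)=\sum_{l=1}^\infty\lambda_l\exp\left(\sum_{i=s+1}^t
\left[\phi(\pm\lambda_lx_i(b))-B\lambda_l^2\right]\right),\qquad
\cE_t^\pm(b)=\sum_{s=0}^{t-1}a_sM^\pm_{s,t}(b).
\end{equation}
Since $\phi$ is non decreasing, $\cE^+_t$ is non increasing in $b$ and $\cE^-_t$ is
non decreasing in $b$. The lower and upper confidence bounds for the coefficient
are
\[
\underline b_t=\sup\Big\{b:\max_{s\le t}\cE^+_s(b)\ge2/\alpha\Big\},\qquad
\overline b_t=\inf\Big\{b:\max_{s\le t}\cE^-_s(b)\ge2/\alpha\Big\},
\]
with $\sup\emptyset=-\infty$ and $\inf\emptyset=\infty$. We raise the alarm when
they cross:
\begin{equation}\label{That}
\hT=\inf\{t\ge1:\ \underline b_t>\overline b_t\}.
\end{equation}

Several ingredients are borrowed. The exponential terms in \eqref{evalue} combine
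the ideas of de la Pe\~na (1999) and Catoni (2012). Summing them over starting
dates follows Shin et al.\ (2024), and stopping when a confidence set becomes empty
follows Shekhar and Ramdas (2024); see also Saha and Ramdas (2026). CUSUM charts
with scores other than the log-likelihood ratio are studied by Cooper and Meyn
(2024), and data-dependent spending of error probability is familiar from online
testing (Tian and Ramdas, 2021). The point of our construction is the link
\eqref{budget} between the two layers, together with the weights in \eqref{chart}.

\section{The optimal delay with identically distributed errors}\label{optimal}

We refer to the dynamics before and after the change as regimes $0$ and $A$, and we
write $\rho_i$ for the random coefficient of $y_{i-1}$ in \eqref{model}.

\begin{assumption}\label{as-iid}
(i) The pairs $(\epsilon_{i,1},\epsilon_{i,2})$ are independent, with one
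distribution in regime $0$ and a possibly different one in regime $A$, neither of
which depends on $k$; (ii) in each regime, $\epsilon_{i,1}$ and $\epsilon_{i,2}$
are independent, with mean zero, finite variances and bounded densities.
\end{assumption}

\begin{assumption}\label{as-kl}
The law of $(\rho_i,\epsilon_{i,2})$ in regime $A$ has a finite Kullback--Leibler
divergence from its law in regime $0$.
\end{assumption}

These assumptions hold, for instance, if the errors are Gaussian, Laplace, or
Student with more than two degrees of freedom, with arbitrary changes of scale.

Let $\gamma_0$ and $\gamma_A$ be the values of $E\ln|\rho_i|$ in the two regimes.
A regime has a stationary solution, denoted by $\bar y_i$, exactly when its
exponent is negative. Given $v_{i-1}=v$, we have
\begin{equation}\label{zv}
z_i=v\rho_i+(1-v^2)^{1/2}\epsilon_{i,2},
\end{equation}
and this expression makes sense for all $v\in[-1,1]$. Let $p_{0,v}$ and $p_{A,v}$
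be its densities in the two regimes. The information in one observation is
$\iota(v)=\int p_{A,v}\ln(p_{A,v}/p_{0,v})$. Let $\pi_A$ be the stationary law of
$v_i$ in regime $A$ if $\gamma_A<0$, and the point mass at $1$ otherwise. We define
\begin{equation}\label{info}
I_\infty=\iota(1)=\iota(-1),\qquad I_A=\int\iota\,d\pi_A .
\end{equation}
Thus $I_\infty$ is the divergence between the two laws of $\rho_i$, and
$I_A=I_\infty$ if $\gamma_A\ge0$. Both numbers are finite, and they are positive
because $\Delta\ne0$. The pre-change dynamics enter through
\begin{equation}\label{thetakappa}
\theta=\begin{cases}1,&\gamma_0<0,\\ 1/2,&\gamma_0=0,\\ 0,&\gamma_0>0,\end{cases}
\qquad
\kappa=\begin{cases}\sup\{r\ge0:E|\bar y_0|^r<\infty\},&\gamma_0<0,\\
0,&\gamma_0\ge0,\end{cases}
\end{equation}
where $\bar y_0$ refers to regime $0$. For Gaussian errors and $\gamma_0<0$,
$\kappa$ is the positive root of $E|\rho_i|^\kappa=1$ (Kesten, 1973; Goldie, 1991).
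Finally, $\fd$ is defined in \eqref{headline}, and
\[
I_*=I_A\ \text{ if }\gamma_0<0,\qquad I_*=I_\infty\ \text{ if }\gamma_0\ge0 .
\]

We start with the lower bound. The detector in it is arbitrary, so it may depend on
the coefficients and on all the densities.

\begin{theorem}\label{th-lower}
We assume that $\Delta\neq0$ and that Assumptions \ref{as-iid} and \ref{as-kl}
hold. Let $T$ be any detector. Then, $P_\infty$-a.s.\ on $\{T=\infty\}$:

(i) $\limsup_{k\to\infty}D_k(T)/\ln k\ge\fd$;

(ii) for every $d<1/I_*$, the set $\{k:D_k(T)\le d\ln k\}$ has density zero.
\end{theorem}

The detector \eqref{That} depends only on $\alpha$ and $B$, and it meets both
bounds.

\begin{theorem}\label{th-upper}
We assume that $\Delta\neq0$ and that Assumptions \ref{as-iid} and \ref{as-kl}
hold. Let $0<\alpha<1$ and $B\ge1$. Then, $P_\infty$-a.s.:

(i) $\limsup_{k\to\infty}D_k(\hT)/\ln k\le\fd$;

(ii) for every $d>1/I_*$, the set $\{k:D_k(\hT)\ge d\ln k\}$ has density zero.
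\end{theorem}

Combining these results with Theorem \ref{th-level} below gives the following.

\begin{corollary}\label{cor}
Under the same assumptions, suppose that in regime $0$ the errors are both
symmetric, or both have variance at most $B$. Then
$P_\infty\{\hT=\infty\}\ge1-\alpha$. Almost surely on this event,
$\limsup_kD_k(\hT)/\ln k=\fd$, and $D_k(\hT)/\ln k\to1/I_*$ along a set of dates of
density one.
\end{corollary}

Written out case by case, the optimal constant $\fd$ is as follows.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{lcc}
\hline\hline
&$\gamma_A<0$&$\gamma_A\ge0$\\ \hline
$\gamma_0<0$&$\max\{1/I_A,\ 1/(I_\infty+\kappa|\gamma_A|)\}$&$1/I_\infty$\\
$\gamma_0=0$&$\max\{1/(2I_A),\ 1/I_\infty\}$&$1/I_\infty$\\
$\gamma_0>0$&$1/I_\infty$&$1/I_\infty$\\ \hline\hline
\end{tabular}
\end{center}

The formula reflects a count. If about $k^a$ of the first $k$ dates find the series
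in a given kind of state, then most of these dates can be granted a false alarm
probability of only about $k^{-a}$, and so they require $a\ln k$ units of
information. About $k^\theta$ dates find the series at a moderate level, from which
information arrives at rate $I_A$. This gives the second term in \eqref{headline}.
About $k^{1-\kappa\gamma_A^-d}$ dates find it so high that it stays high for
$d\ln k$ periods after the change, during which information arrives at rate
$I_\infty$. Solving $I_\infty d=1-\kappa\gamma_A^-d$ gives the first term.

Three consequences are worth noting. First, the onset of a bubble ($\gamma_A>0$)
and the collapse of a bubble ($\gamma_0>0$) both have the constant $1/I_\infty$,
which does not involve $\epsilon_{i,2}$. With Gaussian errors of constant variances
$\sigma_1^2$ and $\sigma_2^2$, the optimal delay is $(2\sigma_1^2/\Delta^2)\ln k$
in both cases.

Second, optimal detection has a knife edge, although the estimation of $\beta_0$
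has none. In the Gaussian case just described, if $\beta_A^2+\sigma_1^2<1$, then
Jensen's inequality and $E\bar y_0^2=\sigma_2^2/(1-\beta_A^2-\sigma_1^2)$ give
\[
\frac{I_A}{I_\infty}=E\frac{\sigma_1^2\bar y_0^2}{\sigma_1^2\bar y_0^2+\sigma_2^2}
\le\frac{\sigma_1^2}{1-\beta_A^2},
\]
with $\bar y_0$ taken from regime $A$. For $\sigma_1^2=0.01$ and $\beta_A=0.5$,
which are among the values simulated by Horv\'ath and Trapani (2021), the bound is
$1/75$. As $\beta_0$ crosses the boundary of stationarity, $\fd$ therefore moves
from $1/I_A$ to $1/(2I_A)$ and then to $1/I_\infty$, falling by a factor of at
least $75$.

Third, the tail index matters only if the error distributions change too. If they
do not, then $\iota\le I_\infty$ by the data processing inequality, and
$\fd=\max\{1/I_\infty,\theta/I_A\}$. If they do, the term containing $\kappa$ can
dominate. For example, with Gaussian errors and two stationary regimes, letting the
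pre-change variance of $\epsilon_{i,2}$ tend to zero sends $I_A$ to infinity and
leaves $I_\infty$, $\kappa$ and $\gamma_A$ unchanged.

\section{Monitoring with heteroskedastic errors}\label{hetero}

We now drop Assumptions \ref{as-iid} and \ref{as-kl}. In this section $\{\cF_i\}$
may be any filtration to which the observations are adapted. We let
$u_i=y_i-\beta_0y_{i-1}$ for $i\le k$ and $u_i=y_i-\beta_Ay_{i-1}$ for $i>k$, so
that in \eqref{model} $u_i=\epsilon_{i,1}y_{i-1}+\epsilon_{i,2}$.

\begin{assumption}\label{as-null}
For each $i$, almost surely, the conditional law of $u_i$ given $\cF_{i-1}$ either
(i) is symmetric about zero, or (ii) has mean zero and variance at most
$B\jb{y_{i-1}}^2$.
\end{assumption}

Under (i), volatility is unrestricted and no moments are needed. Under (ii), the
conditional variances can vary arbitrarily below the bound. In both cases the
series may move between stationary and explosive behaviour any number of times, and
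$\epsilon_{i,1}$ may vanish, as it does in the ordinary AR(1) model.

\begin{theorem}\label{th-level}
We assume that $H_0$ of \eqref{null} and Assumption \ref{as-null} hold. Then
$P_\infty\{\hT<\infty\}\le\alpha$.
\end{theorem}

Thus a change in volatility alone does not inflate the probability of an alarm.
Yet, by Theorem \ref{th-upper}, when such a change accompanies a change in the
coefficient, $\hT$ uses all the information that it carries. Since $\fd$ does not
depend on $B$, a conservative choice of $B$ has no first-order cost.

\subsection{Delays under heteroskedastic alternatives}

To bound the delay we need the following condition, which is implied by Assumption
\ref{as-iid}.

\begin{assumption}\label{as-alt}
There are constants $\bar B$ and $c>0$ such that, for all $i\geq1$ and all
$k\le\infty$: (i) $E_k[u_i\mid\cF_{i-1}]=0$;
(ii) $E_k[u_i^2\mid\cF_{i-1}]\le\bar B\jb{y_{i-1}}^2$;
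(iii) $P_k\{|y_i|\ge c\mid\cF_{i-1}\}\ge c$.
\end{assumption}

Let $\sigma_{j,k}=\inf\{t>k:R_{j,t}\ge1\}$ be the first flag of chart $j$ after
$k$.

\begin{theorem}\label{th-robust}
We assume that $\Delta\ne0$ and that Assumption \ref{as-alt} holds.

(i) With a constant $c_0$ depending only on $B$, $\bar B$ and $c$, it holds
$P_\infty$-a.s.\ that $\limsup_kD_k(\hT)/\ln k\le c_0(1+\Delta^{-2})$.

(ii) If chart $j$ flags only finitely often $P_\infty$-a.s., then, $P_\infty$-a.s.\
as $k\to\infty$,
\[
D_k(\hT)\le E_k[\sigma_{j,k}-k\mid\cF_k]+O(1).
\]
\end{theorem}

Part (i) says that the delay remains logarithmic under heteroskedasticity. Part
(ii) says that $\hT$ is as fast, up to a bounded amount, as any chart which happens
to suit the data. The proofs of Theorems \ref{th-level} and \ref{th-robust} use
only that the flags are adapted. Any other monitoring scheme, however it is tuned
or fitted, can therefore be added to the list of charts.

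\section{Discussion and conclusions}\label{conclusions}

We have found the first-order limit on the speed of real-time detection in the
RCA(1) model, in all regimes, and we have shown that it can be reached without
knowing the model and without giving up robustness to heteroskedasticity. The
optimal constant is not, in general, the reciprocal of a single information number.
It also depends on how often the series visits the states from which a change is
hard to see.

The results have limits. They concern changes of fixed size, and the convergence is
not claimed to be uniform over models. The sharp constant requires identically
distributed errors within each regime and a genuinely random coefficient; without
these, only Section \ref{hetero} applies. The $O(1)$ term in Theorem
\ref{th-robust}(ii) depends on the path and on the position of the chart in the
list. Our list is designed to cover all error densities, and in applications one
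would place first a few charts based on plausible likelihoods. We have not studied
finite-sample delays by simulation. Second-order terms, shrinking changes and
models of higher order are left open.

{\footnotesize
\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt}
\item Aue, A. and L. Horv\'ath (2011). Quasi-likelihood estimation in stationary
and nonstationary autoregressive models with random coefficients.
\emph{Statistica Sinica} 21, 973--999.
\item Babillot, M., P. Bougerol and L. Elie (1997). The random difference equation
$X_n=A_nX_{n-1}+B_n$ in the critical case. \emph{Annals of Probability} 25,
478--493.
\item Brandt, A. (1986). The stochastic equation $Y_{n+1}=A_nY_n+B_n$ with
stationary coefficients. \emph{Advances in Applied Probability} 18, 211--220.
\item Catoni, O. (2012). Challenging the empirical mean and empirical variance: a
deviation study. \emph{Annales de l'Institut Henri Poincar\'e (B)} 48, 1148--1185.
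\item Chu, C.-S. J., M. Stinchcombe and H. White (1996). Monitoring structural
change. \emph{Econometrica} 64, 1045--1065.
\item Cooper, A. and S. Meyn (2024). Quickest change detection using mismatched
CUSUM. arXiv:2409.07948.
\item de la Pe\~na, V. H. (1999). A general class of exponential inequalities for
martingales and ratios. \emph{Annals of Probability} 27, 537--564.
\item Dupuis, P. and R. S. Ellis (1997). \emph{A Weak Convergence Approach to the
Theory of Large Deviations}. Wiley.
\item Goldie, C. M. (1991). Implicit renewal theory and tails of solutions of
random equations. \emph{Annals of Applied Probability} 1, 126--166.
\item Gulaguli, A. B., S. Singh and R. K. Bansal (2025). Sequential change
detection under Markov setup with unknown prechange and postchange distributions.
arXiv:2510.26204.
\item Horv\'ath, L. and L. Trapani (2021). Changepoint detection in random
coefficient autoregressive models. arXiv:2104.13440.
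\item Horv\'ath, L. and L. Trapani (2023). Real-time monitoring with RCA models.
arXiv:2312.11710.
\item Kesten, H. (1973). Random difference equations and renewal theory for
products of random matrices. \emph{Acta Mathematica} 131, 207--248.
\item Kozlov, M. V. (1976). On the asymptotic behavior of the probability of
non-extinction for critical branching processes in a random environment.
\emph{Theory of Probability and its Applications} 21, 791--804.
\item Lai, T. L. (1998). Information bounds and quick detection of parameter
changes in stochastic systems. \emph{IEEE Transactions on Information Theory} 44,
2917--2929.
\item Lorden, G. (1971). Procedures for reacting to a change in distribution.
\emph{Annals of Mathematical Statistics} 42, 1897--1908.
\item Mei, Y. (2006). Suboptimal properties of Page's CUSUM and Shiryayev--Roberts
procedures in change-point problems with dependent observations. \emph{Statistica
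Sinica} 16, 883--897.
\item Moustakides, G. V. (1986). Optimal stopping times for detecting changes in
distributions. \emph{Annals of Statistics} 14, 1379--1387.
\item Nicholls, D. F. and B. G. Quinn (1982). \emph{Random Coefficient
Autoregressive Models: An Introduction}. Springer.
\item Page, E. S. (1954). Continuous inspection schemes. \emph{Biometrika} 41,
100--115.
\item Pergamenchtchikov, S. and A. G. Tartakovsky (2018). Asymptotically optimal
pointwise and minimax quickest change-point detection for dependent data.
\emph{Statistical Inference for Stochastic Processes} 21, 217--259.
\item Pergamenchtchikov, S. and A. G. Tartakovsky (2019). Asymptotically optimal
pointwise and minimax change-point detection for general stochastic models with a
composite post-change hypothesis. \emph{Journal of Multivariate Analysis} 174,
104541.
\item Phillips, P. C. B., S. Shi and J. Yu (2015). Testing for multiple bubbles:
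historical episodes of exuberance and collapse in the S\&P 500.
\emph{International Economic Review} 56, 1043--1078.
\item Saha, A. and A. Ramdas (2026). Non-partitioned e-detectors for nonparametric
sequential change detection. arXiv:2607.28322.
\item Shekhar, S. and A. Ramdas (2024). Reducing sequential change detection to
sequential estimation. \emph{International Conference on Machine Learning}.
\item Shin, J., A. Ramdas and A. Rinaldo (2024). E-detectors: a nonparametric
framework for sequential change detection. \emph{New England Journal of Statistics
in Data Science} 2, 229--260.
\item Tian, J. and A. Ramdas (2021). Online control of the familywise error rate.
\emph{Statistical Methods in Medical Research} 30, 976--993.
\end{list}}

\appendix

\section{Technical lemmas}\label{lemmas}

We first collect some elementary inequalities. For all real $x$ we have
$|\psi(x)-x|\le x^2/4$, $e^{x-x^2/2}\le1+x+x^2/2$ and $\cosh x\le e^{x^2/2}$. Hence
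\begin{equation}\label{phi}
e^{\phi(x)}\le1+x+x^2,\qquad e^{\phi(x)}+e^{\phi(-x)}\le2,\qquad
\phi(x)\ge x-x^2 .
\end{equation}
The first two lemmas bound crossing times.

\begin{lemma}\label{le-wald}
Let $\zeta_i$ be adapted to a filtration $\{\mathcal G_i\}$, with
$E[\zeta_i^2\mid\mathcal G_{i-1}]\le C_0$. Suppose that, for some integer $m$ and
some $\mu>0$, $E[\zeta_{i+1}+\dots+\zeta_{i+m}\mid\mathcal G_i]\ge m\mu$ for all
$i\ge0$. Let $h\ge0$ be $\mathcal G_0$-measurable and
$\tau=\inf\{n\ge1:\zeta_1+\dots+\zeta_n\ge h\}$. Then
\[
E[\tau\mid\mathcal G_0]\le h/\mu+C(1+h^{1/2}),
\]
where $C$ depends only on $C_0$, $m$ and $\mu$.
\end{lemma}

\begin{proof}
All expectations are conditional on $\mathcal G_0$. Let $Z_1,Z_2,\dots$ be the sums
over consecutive blocks of length $m$. Let $\nu$ be the first $l$ with
$Z_1+\dots+Z_l\ge h$, and let $\nu_n=\min(\nu,n)$. By optional stopping,
\[
m\mu E\nu_n\le E\sum_{l\le\nu_n}Z_l\le h+E|Z_{\nu_n}|
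\le h+\Big(E\sum_{l\le\nu_n}Z_l^2\Big)^{1/2}\le h+(m^2C_0E\nu_n)^{1/2}.
\]
We solve this inequality for $E\nu_n$, let $n\to\infty$, and use $\tau\le m\nu$.
\end{proof}

\begin{lemma}\label{le-confirm}
Let Assumption \ref{as-alt} hold, and let $\sigma$ be a finite stopping time after
which the coefficient is constant and equal to $\beta$. Let $b\ne\beta$ and
$\delta=|\beta-b|$, and let $\pm$ be the sign of $\beta-b$. For an
$\cF_\sigma$-measurable $h\ge0$, let
$\tau=\inf\{t>\sigma:M^\pm_{\sigma,t}(b)\ge e^h\}$. Then
\[
E[\tau-\sigma\mid\cF_\sigma]\le c_1(1+\delta^{-2})h+C,
\]
where $c_1$ depends only on $B$, $\bar B$ and $c$, and $C$ depends also on
$\delta$.
\end{lemma}

\begin{proof}
For $i>\sigma$, the variable $\pm x_i(b)$ has conditional mean $\delta v_{i-1}^2$
and conditional second moment at most $\delta^2+\bar B$. Put
$H=\delta^2+\bar B+B$. By \eqref{phi}, the bounded variable
$\zeta_i=\phi(\pm\lambda x_i(b))-B\lambda^2$ has conditional mean at least
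$\lambda\delta v_{i-1}^2-\lambda^2H$. Also
$E[v_i^2\mid\cF_{i-1}]\ge c'=c^3/(1+c^2)$. Hence
\[
E[\zeta_{i+1}+\zeta_{i+2}\mid\cF_i]\ge\lambda\delta c'-2\lambda^2H,
\qquad i\geq\sigma .
\]
Since $\delta c'/(4H)<1/2$, some $\lambda=\lambda_l$ lies between $\delta c'/(8H)$
and $\delta c'/(4H)$. For this $\lambda$ the right hand side is at least
$(\delta c')^2/(16H)$. As
$M^\pm_{\sigma,t}(b)\ge\lambda\exp(\sum_{i=\sigma+1}^t\zeta_i)$, the result follows
from Lemma \ref{le-wald} with $m=2$ and threshold $h+\ln(1/\lambda)$.
\end{proof}

Assumption \ref{as-iid} is in force in the rest of this appendix. We use two known
results.

\smallskip
(F1) (Brandt, 1986.) Let $(U_l,V_l)$ be i.i.d., with $-\infty\le E\ln|U_1|<0$ and
$E\ln^+|V_1|<\infty$. Then $X_l=U_lX_{l-1}+V_l$ has a unique stationary solution
$\bar X_l$, which is ergodic and is a function of the pairs up to time $l$. Every
solution satisfies $X_l-\bar X_l=U_l\cdots U_1(X_0-\bar X_0)\to0$ a.s.

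(F2) (Kozlov, 1976.) If $\xi_n$ is a random walk with $\xi_0=0$, whose steps have
mean zero and finite positive variance, then
$P\{\max_{i\le n}\xi_i\le x\}\le C(1+x)n^{-1/2}$ for all $x\ge0$ and $n\ge1$.
\smallskip

Consider either regime, with exponent $\gamma$, and let
$\xi_n=\sum_{i\le n}\ln|\rho_i|$. The steps have finite positive variance, because
$\rho_i$ has a bounded density and a finite variance. If $\gamma<0$, there is
$a\in(0,1)$ with $E|\rho_1|^a<1$, and the series which defines $\bar y_0$ gives
\begin{equation}\label{frac}
E|\bar y_0|^a\le E|\epsilon_{1,2}|^a/(1-E|\rho_1|^a)<\infty .
\end{equation}
In particular, $\kappa>0$ when $\gamma_0<0$. If $\gamma\ge0$, we claim that for
every $r>0$
\begin{equation}\label{escape}
\sup_{y_0}E\jb{y_t}^{-r}\le
\begin{cases}Ct^{-1/2},&\text{if }\gamma=0,\\ Ct^{-1},&\text{if }\gamma>0.\end{cases}
\end{equation}
It suffices to consider $r<1$. Given the $\rho_i$'s, $y_t$ is a constant plus
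$\sum_{i\le t}\epsilon_{i,2}\rho_{i+1}\cdots\rho_t$, so its conditional density is
bounded by $C/\max_{i\le t}|\rho_{i+1}\cdots\rho_t|$. This maximum has the law of
$\exp(\max_{i<t}\xi_i)$. A variable whose density is bounded by $A$ has absolute
moment of order $-r$ at most $CA^r$. Hence
$E\jb{y_t}^{-r}\le CE\exp(-r\max_{i<t}\xi_i)$. Now \eqref{escape} follows by
integrating (F2) if $\gamma=0$, and from Chebyshev's inequality for $\xi_{t-1}$ if
$\gamma>0$. Note that \eqref{escape} rules out an invariant law on $\mathbb R$.

The next lemma describes how often the pre-change series visits low and high
levels.

\begin{lemma}\label{le-occ}
The following statements hold $P_\infty$-a.s.

(i) $\sum_t(t+1)^{-q}\jb{y_t}^r<\infty$ in each of these cases: $q>1$ and $r=0$;
$q>1$ and $0<r<\kappa$; $\gamma_0\ge0$, $q>\theta$ and $r<0$.

(ii) If $\gamma_0\ge0$, then $\{k:|y_k|<k^u\}$ has density zero for every $u>0$. If
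$\gamma_0<0$, then the upper density of $\{k:|y_k|>K\}$ tends to zero as
$K\to\infty$.

(iii) If $q,u>0$ and $q+\kappa u<1$, then
$\sum_kk^{-q}\one\{|y_k|\ge k^u\}=\infty$.

(iv) If $\gamma_0\le0$, there is a constant $K$ such that
$\sum_kk^{-q}\one\{|y_k|\le K\}=\infty$ for all $0<q<\theta$.
\end{lemma}

\begin{proof}
The first case of (i) is trivial. In the second, $\gamma_0<0$, the series with
$\bar y_t$ in place of $y_t$ has finite expectation, and $y_t-\bar y_t\to0$. In the
third, the series has finite expectation by \eqref{escape}.

For (ii) with $\gamma_0\ge0$, choose $q>\theta$ and $r<0$ with $q+|r|u<1$. By (i),
$\sum_kk^{-q-|r|u}\one\{|y_k|<k^u\}<\infty$, and Kronecker's lemma gives the claim.
For $\gamma_0<0$ we use (F1) and the ergodic theorem.

Part (iii) follows from (ii) if $\gamma_0\ge0$, so let $\gamma_0<0$. Choose $q'>q$
with $q'+\kappa u<1$. Then $E|\bar y_0|^{(1-q')/u}=\infty$, which is equivalent to
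$\sum_kk^{-q'}P\{|\bar y_0|\ge4k^u\}=\infty$. For $k\geq2$ let
$m_k=\lceil(\ln k)^2\rceil$ and
\[
\tilde y_k=\bar y_k-\rho_k\cdots\rho_{k-m_k+1}\,\bar y_{k-m_k}.
\]
This is a function of the errors at the times in $(k-m_k,k]$. By \eqref{frac} and
Markov's inequality, $\sum_kP\{|\bar y_k-\tilde y_k|>1\}<\infty$. Therefore the
events $A_k=\{|\tilde y_k|\ge3k^u\}$ satisfy $\sum_kk^{-q'}P(A_k)=\infty$, and
a.s., for large $k$, $A_k$ implies $|y_k|\ge k^u$.

Split each block $[2^l,2^{l+1})$ into residue classes modulo $m_{2^{l+1}}$, and
keep the class with the largest sum of $k^{-q}P(A_k)$. For large $l$, this sum is
at least the sum of $k^{-q'}P(A_k)$ over the whole block. Keep only the even $l$ or
only the odd $l$, so that the total still diverges, and discard finitely many
blocks. The retained events are independent. A series of independent variables with
values in $[0,1]$ diverges a.s.\ if the sum of their means does, and (iii) follows.

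Part (iv) follows from (ii) if $\gamma_0<0$. If $\gamma_0=0$, we sample the series
at ladder epochs, as in Babillot et al.\ (1997). Let $0=L_0<L_1<\cdots$ be the
strict descending ladder epochs of $\xi_n$. By (F2), $EL_1^a<\infty$ for every
$a<1/2$, so $L_l=o(l^{1/a})$ a.s.\ by the Marcinkiewicz--Zygmund law. We have
$y_{L_l}=U_ly_{L_{l-1}}+V_l$, where the pairs $(U_l,V_l)$ are i.i.d., $|U_1|<1$,
and
\[
|V_1|\le\sum_{i\le L_1}|\epsilon_{i,2}|\exp(\xi_{L_1}-\xi_i)
\le\sum_{i\le L_1}|\epsilon_{i,2}| .
\]
By Jensen's inequality given the $\rho_i$'s,
$E\ln(1+|V_1|)\le E\ln(1+L_1E|\epsilon_{1,2}|)<\infty$. By (F1) and the ergodic
theorem, there is $K$ such that the indices $l$ with $|y_{L_l}|\le K$ make up
a.s.\ at least a fixed positive fraction of $\{1,\dots,n\}$ for all large $n$.
Taking $q<a<1/2$, we have $L_l^{-q}\ge l^{-q/a}$ for large $l$, so
$\sum_lL_l^{-q}\one\{|y_{L_l}|\le K\}=\infty$.
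\end{proof}

We turn to the post-change series. We write $P^y$ and $E^y$ for regime $A$ started
at $y$.

\begin{lemma}\label{le-lln}
Let $f$ be continuous on $[-1,1]$.

(i) $\liminf_{n\to\infty}\inf_y\,n^{-1}\sum_{i<n}E^yf(v_i)\ge
\min\{f(-1),f(1),\int f\,d\pi_A\}$.

Further, let $G_i=G(y_{i-1},y_i)$ be such that the laws of $G_1$ under $P^y$,
$y\in\mathbb R$, are uniformly integrable, and $E^yG_1=f(y/\jb y)$. Put
$\bar G_n=n^{-1}\sum_{i\le n}G_i$, and let $\eta>0$.

(ii) If $\gamma_A<0$, then $P^y\{|\bar G_n-\int f\,d\pi_A|\le\eta\}\to1$, uniformly
in $|y|\le K$, for every $K$.

(iii) $P^y\{\min f(\pm1)-\eta\le\bar G_n\le\max f(\pm1)+\eta\}\to1$. This holds
uniformly in all $y$ if $\gamma_A\ge0$, and uniformly in $|y|\ge e^{an}$, for any
$a>|\gamma_A|$, if $\gamma_A<0$.
\end{lemma}

\begin{proof}
We have $v_i=z_i/(1-v_{i-1}^2+z_i^2)^{1/2}$, with $z_i$ as in \eqref{zv}. Since
$\rho_i\ne0$ a.s., this formula defines a Feller chain on $[-1,1]$, for which both
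$(-1,1)$ and $\{-1,1\}$ are absorbing. By (F1) and \eqref{escape}, every invariant
law is a mixture of $\pi_A$ and a law on $\{-1,1\}$. For any starting points and
any $n_l\to\infty$, every weak limit point of the averages of the laws of
$v_0,\dots,v_{n_l-1}$ is invariant. Compactness now gives (i).

The martingale differences $G_i-f(v_{i-1})$ are uniformly integrable. By
truncation, their average tends to zero in $L^1$, uniformly in $y$. It therefore
suffices to prove (ii) and (iii) for $n^{-1}\sum_{i<n}f(v_i)$. If $\gamma_A<0$,
then
\[
y_i=\bar y_i+\rho_i\cdots\rho_1(y-\bar y_0),
\]
and (ii) follows from the uniform continuity of $f$ and the ergodic theorem. For
(iii) it is enough that $n^{-1}\sum_{i<n}P^y\{|y_i|\le K\}\to0$ for every $K$,
uniformly in the stated range. This follows from \eqref{escape} if $\gamma_A\ge0$.
If $\gamma_A<0$, the strong law gives $n^{-1}\min_{i\le n}\xi_i\to\gamma_A$.
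Hence, for $|y|\ge e^{an}$, the last term of the display tends to infinity in
absolute value, in probability and uniformly in $i\le n$, while the law of
$\bar y_i$ is fixed.
\end{proof}

The last two lemmas concern the log-likelihood ratio and its approximation by a
polynomial score.

\begin{lemma}\label{le-info}
Let Assumption \ref{as-kl} hold. Then the laws of $\ln(p_{A,v}/p_{0,v})$ under
$p_{A,v}$, $v\in[-1,1]$, are uniformly integrable, and $\iota$ is continuous on
$[-1,1]$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the likelihood ratio of the pair $(\rho_i,\epsilon_{i,2})$. In
regime $0$, the ratio $\ell_v=p_{A,v}/p_{0,v}$ is the conditional expectation of
$\Lambda$ given the variable in \eqref{zv}. The function $x\mapsto x(\ln x-K)^+$ is
convex, so Jensen's inequality gives
\begin{equation}\label{ui}
\sup_v\int p_{A,v}(\ln\ell_v-K)^+\le E\left[\Lambda(\ln\Lambda-K)^+\right]\to0,
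\qquad K\to\infty,
\end{equation}
where the expectation is taken in regime $0$. Also, the event
$\{\ln\ell_v\le-x\}$ has probability at most $e^{-x}$ under $p_{A,v}$. This proves
uniform integrability.

The densities $p_{0,v}$ and $p_{A,v}$ are marginals of rotations of fixed densities
on $\mathbb R^2$, so they are continuous in $v$ as elements of $L^1$. For $K>0$,
the function $F_K(p,p')=p'\min\{\ln(p'/p),K\}$ extends continuously to
$[0,\infty)^2$, and $|F_K(p,p')|\le p+Kp'$. By generalised dominated convergence,
$v\mapsto\int F_K(p_{0,v},p_{A,v})$ is continuous. By \eqref{ui}, these functions
converge uniformly to $\iota$.
\end{proof}

\begin{lemma}\label{le-poly}
Let Assumption \ref{as-kl} hold, and let $\eta>0$. There is a polynomial $g$ with
rational coefficients such that, writing $g_v(z)=g(v,z/\jb z)$:

(i) $\chi=\sup_v\int e^{g_v}p_{0,v}<1$;

(ii) $f(v)=\int g_v\,p_{A,v}$ is continuous, with $f(\pm1)\ge I_\infty-\eta$ and
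$\int f\,d\pi_A\ge I_A-\eta$.
\end{lemma}

\begin{proof}
Let $\mu$ be the average of $\pi_A$ and the point masses at $-1$ and $1$. Draw $v$
from $\mu$, and then $z$ from $p_{A,v}$ or from $p_{0,v}$. The two resulting laws
of $(v,z/\jb z)$ on $[-1,1]^2$ have divergence $\int\iota\,d\mu$. The
Donsker--Varadhan formula (Dupuis and Ellis, 1997, Lemma 1.4.3) states that the
divergence of $Q$ from $P$ is the supremum of $\int G\,dQ-\ln\int e^G\,dP$ over
bounded continuous $G$. Choose $G$ which comes within $\eta/6$ of this supremum,
and put
\[
G^*(v,w)=G(v,w)-\ln\int e^{G_v}p_{0,v}.
\]
Then $G^*$ is continuous and $\int e^{G_v^*}p_{0,v}=1$ for all $v$. Hence
$f^*(v)=\int G^*_v\,p_{A,v}$ satisfies $f^*\le\iota$ everywhere. By the concavity
of the logarithm, $\int(\iota-f^*)\,d\mu\le\eta/6$. Each of the three components of
$\mu$ therefore integrates $\iota-f^*$ to at most $\eta/2$. By the Weierstrass
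theorem there is a polynomial $g$ with rational coefficients such that
$G^*-\eta/2\le g\le G^*-\eta/4$ on $[-1,1]^2$. It has the stated properties.
\end{proof}

\section{Proofs}\label{proofs}

\begin{proof}[Proof of Theorem \ref{th-lower}]
We first show that any detector can be fast only at few dates. Fix $0<d<d'$ and let
$n_k=\lceil d'\ln k\rceil$ for $k\ge2$. Consider sets $\mathcal S_k\subset\mathbb R$
and a number $I$ of one of the following kinds:
\begin{itemize}
\item[(a)] $\gamma_A\ge0$, $\mathcal S_k=\mathbb R$ and $I=I_\infty$;
\item[(b)] $\gamma_A<0$, $\mathcal S_k=\{|y|\ge k^u\}$ with $u>|\gamma_A|d'$, and
$I=I_\infty$;
\item[(c)] $\gamma_A<0$, $\mathcal S_k=[-K,K]$ and $I=I_A$.
\end{itemize}
Let $F_k=\{T>k,\ y_k\in\mathcal S_k,\ D_k(T)\le d\ln k\}$. We claim that
\begin{equation}\label{kraft}
\sum_kk^{-q}\one\{F_k\}<\infty\quad P_\infty\text{-a.s., for every }q>Id'.
\end{equation}

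Choose $\eta>0$ with $(I+\eta)d'<q$. Let $\mathcal L_k$ be the likelihood ratio of
$P_k$ with respect to $P_\infty$ on $\cF_{k+n_k}$. By Lemmas \ref{le-info} and
\ref{le-lln}(ii)--(iii), applied with $f=\iota$,
\[
P_k\{\ln\mathcal L_k>(I+\eta)n_k\mid\cF_k\}\to0,
\]
uniformly on $\{y_k\in\mathcal S_k\}$. On $F_k$, Markov's inequality gives
$P_k\{T\le k+n_k\mid\cF_k\}\ge1-d/d'$. A change of measure, as in Lai (1998), then
shows that on $F_k$, for all $k$ beyond a non-random bound,
\begin{equation}\label{com}
P_\infty\{k<T\le k+n_k\mid\cF_k\}\ge\tfrac12(1-d/d')e^{-(I+\eta)n_k}
\ge n_kk^{-q}.
\end{equation}
On the other hand, on every path,
\[
\sum_kn_k^{-1}\one\{k<T\le k+n_k\}\le1 .
\]
Indeed, if $k_1$ is the first index which contributes, then at most $n_{k_1}$
indices contribute, and each term is at most $1/n_{k_1}$. Taking expectations and
using \eqref{com} gives $\sum_kk^{-q}P_\infty(F_k)<\infty$, which proves
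\eqref{kraft}.

We now work on $\{T=\infty\}$, and use countably many values of the parameters. If
$\sum_kk^{-q}\one\{y_k\in\mathcal S_k\}=\infty$ for some $q>Id'$, then
\eqref{kraft} forces $D_k(T)>d\ln k$ infinitely often. If $\gamma_A\ge0$, then
$\fd=1/I_\infty$, and (a) applies whenever $d'<1/I_\infty$. Let $\gamma_A<0$. If
$d'<1/(I_\infty+\kappa|\gamma_A|)$, we can choose $u>|\gamma_A|d'$ and
$q>I_\infty d'$ with $q+\kappa u<1$, and then (b) applies by Lemma
\ref{le-occ}(iii). If $d'<\theta/I_A$, we can choose $I_Ad'<q<\theta$, and then (c)
applies by Lemma \ref{le-occ}(iv). Since $d<d'$ are otherwise arbitrary, part (i)
follows.

For part (ii), take $d<d'<1/I_*$ and $I_*d'<q<1$. We use (a) if $\gamma_A\ge0$, (b)
if $\gamma_A<0\le\gamma_0$, and (c) if both exponents are negative. In each case
$I=I_*$. By \eqref{kraft} and Kronecker's lemma, the dates at which $F_k$ occurs
have density zero. By Lemma \ref{le-occ}(ii), the dates with
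$y_k\notin\mathcal S_k$ have density zero in cases (a) and (b), and an upper
density which vanishes as $K\to\infty$ in case (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-level}]
Under Assumption \ref{as-null}, the conditional law of
$x_i(\beta_0)=y_{i-1}u_i/\jb{y_{i-1}}^2$ is either symmetric, or centred with
variance at most $B$. In both cases, \eqref{phi} gives
\[
E_\infty\left[\exp\{\phi(\pm\lambda x_i(\beta_0))-B\lambda^2\}\mid\cF_{i-1}\right]
\le1 .
\]
Hence $M^\pm_{s,t}(\beta_0)$, $t\ge s$, is a supermartingale started at $1$, and
$E_\infty[\cE^\pm_{t+1}(\beta_0)\mid\cF_t]\le\cE^\pm_t(\beta_0)+a_t$. It follows
that $\cE^\pm_t(\beta_0)+1-\sum_{s<t}a_s$ is a non negative supermartingale started
at $1$. By Ville's inequality,
$P_\infty\{\cE^\pm_t(\beta_0)\ge2/\alpha\text{ for some }t\}\le\alpha/2$ for each
sign. If $\underline b_t>\overline b_t$, then $\underline b_t>\beta_0$ or
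$\overline b_t<\beta_0$. By the monotonicity of $\cE^\pm$ in $b$, one of these two
events has then occurred.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-robust}]
We take $\Delta>0$, the other case being symmetric. Let $b_1=\beta_0+\Delta/3$ and
$b_2=\beta_0+2\Delta/3$. We have $\cE_t^-(b_1)\ge a_0M^-_{0,t}(b_1)$. By Lemma
\ref{le-confirm} under $P_\infty$, with $\sigma=0$, the first time $k_0$ at which
$\cE^-_t(b_1)\ge2/\alpha$ is a.s.\ finite. On the $\cF_k$-measurable event
$\{k_0\le k\}$ we have $\overline b_t\le b_1$ for all $t\ge k$, whatever happens
after $k$.

On this event, let $\sigma\ge k$ be a stopping time. As soon as
$a_\sigma M^+_{\sigma,t}(b_2)\ge2/\alpha$, we have
$\underline b_t\ge b_2>\overline b_t$, and so $\hT\le t$. Lemma \ref{le-confirm}
under $P_k$ gives
\begin{equation}\label{twostage}
D_k(\hT)\le E_k[\sigma-k\mid\cF_k]
+c_1(1+9\Delta^{-2})E_k\Big[\ln\frac{2}{\alpha a_\sigma}\,\Big|\,\cF_k\Big]+C ,
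\end{equation}
which is trivially true if the first term is infinite. Part (i) follows by taking
$\sigma=k$, since $a_k\ge1/(2(k+1)(k+2))$. For part (ii), take $k\ge j$ and
$\sigma=\sigma_{j,k}$. Then $N_{j,\sigma}=N_{j,k}+1$, so
\[
a_\sigma\ge\left(2j(j+1)(N_{j,k}+1)(N_{j,k}+2)\right)^{-1}.
\]
This bound is $\cF_k$-measurable, and it stays away from zero $P_\infty$-a.s.\ as
$k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-upper}]
Let $J=\min(I_A,I_\infty)$ and fix a rational $\eta\in(0,J/2)$. Take $g$, $f$ and
$\chi$ from Lemma \ref{le-poly}, and put $g_i=g(v_{i-1},w_i)$. We use only charts
$(g,q,r)$ for which $(q,r)$ falls under Lemma \ref{le-occ}(i).

\textit{Step 1: these charts flag finitely often.} Let
$\omega_s=(s+1)^{-q}\jb{y_s}^r$ and $\Xi_s=\sum_{t>s}\exp(g_{s+1}+\dots+g_t)$. Then
$\sum_tR_{j,t}\le\sum_s\omega_s\Xi_s$ and
$E_\infty[\Xi_s\mid\cF_s]\le\chi/(1-\chi)$. For every $K$,
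\[
E_\infty\sum_s\omega_s\Xi_s\one\{\omega_0+\dots+\omega_s\le K\}
\le\frac{K\chi}{1-\chi}.
\]
Since $\sum_s\omega_s<\infty$ a.s., it follows that $\sum_tR_{j,t}<\infty$ a.s.,
and so there are finitely many flags. Assumption \ref{as-iid} implies Assumption
\ref{as-alt}, so Theorem \ref{th-robust}(ii) gives $D_k(\hT)\le\Phi_k+O(1)$ a.s.,
where $\Phi_k=E_k[\sigma_{j,k}-k\mid\cF_k]$. It remains to bound $\Phi_k$ for
suitable charts.

\textit{Step 2: a bound valid at all dates.} The chart flags at any $t>k$ such that
\begin{equation}\label{cross}
g_{k+1}+\dots+g_t\ge h_k=q\ln(k+1)-r\ln\jb{y_k}.
\end{equation}
By Lemma \ref{le-lln}(i) and the Markov property, the bounded variables $g_i$
satisfy, in regime $A$, the conditions of Lemma \ref{le-wald} with $\mu=J-2\eta$.
Therefore
\begin{equation}\label{crude}
\Phi_k\le\frac{h_k^+}{J-2\eta}+C\left(1+(h_k^+)^{1/2}\right).
\end{equation}
If $\gamma_A\ge0$, then $J=I_*=I_\infty=1/\fd$. Using the chart $(g,1+\eta,0)$ and
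letting $\eta\to0$ proves both parts of the theorem. From now on $\gamma_A<0$.

\textit{Step 3: typical dates.} We use the chart $(g,1+\eta,0)$. Fix a rational
$u>|\gamma_A|(1+\eta)/(I_\infty-2\eta)$. Consider either the dates with
$|y_k|\ge k^u$, for which we put $I=I_\infty$, or the dates with $|y_k|\le K$, for
which we put $I=I_A$. Let $n_k=\lceil(1+\eta)\ln(k+1)/(I-2\eta)\rceil$. By Lemma
\ref{le-lln}(ii)--(iii), \eqref{cross} holds at $t=k+n_k$ with conditional
probability $1-o(1)$, uniformly over these dates and states. If it does not hold,
the argument of Step 2, started at $k+n_k$, shows that the further expected time to
a flag is $O(\ln k)$. Hence, along these dates,
\begin{equation}\label{typical}
\Phi_k\le\frac{1+\eta}{I-2\eta}\ln k+o(\ln k).
\end{equation}
We use the first kind of dates if $\gamma_0\ge0$ and the second if $\gamma_0<0$.
Part (ii) then follows from Lemma \ref{le-occ}(ii), on letting $K\to\infty$ and
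$\eta\to0$.

\textit{Step 4: part (i) when $\gamma_0\ge0$.} The dates with $|y_k|\ge k^u$ are
covered by \eqref{typical}. For the others we use the chart
$(g,\theta+\eta,-\eta/u)$, for which $h_k\le(\theta+2\eta)\ln k+O(1)$. By
\eqref{crude},
\[
\limsup_{k\to\infty}\frac{D_k(\hT)}{\ln k}\le
\max\left\{\frac{1+\eta}{I_\infty-2\eta},\ \frac{\theta+2\eta}{J-2\eta}\right\}.
\]
As $\eta\to0$, the right hand side tends to $\max\{1/I_\infty,\theta/I_A\}=\fd$,
because $\theta\le1$ and $\kappa=0$.

\textit{Step 5: part (i) when $\gamma_0<0$.} We use the chart $(g,1+\eta,r)$, with
a rational $r\in(0,\kappa)$. Define
\[
\zeta_i=g_i-r\left(\ln\jb{y_i}-\ln\jb{y_{i-1}}\right)
=g_i-\frac r2\ln\left(1-v_{i-1}^2+z_i^2\right).
\]
Since $\jb{y_t}\ge1$, we have
$\sum_{i=k+1}^t\zeta_i\le\sum_{i=k+1}^tg_i+r\ln\jb{y_k}$. Thus \eqref{cross} holds
as soon as $\sum_{i=k+1}^t\zeta_i\ge(1+\eta)\ln(k+1)$.

The variable $z$ in \eqref{zv} has a density and a second moment which are bounded
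uniformly in $v\in[-1,1]$. Consequently $\ln(1-v^2+z^2)$ has a uniformly bounded
second moment, and
\[
\varphi(v)=\frac12\int\ln(1-v^2+z^2)\,p_{A,v}(z)\,dz
\]
is continuous on $[-1,1]$. We have $\varphi(\pm1)=\gamma_A$. Also
$\int\varphi\,d\pi_A=0$, by stationarity and because $E\ln\jb{\bar y_0}<\infty$ by
\eqref{frac}. In regime $A$ the conditional mean of $\zeta_i$ is
$(f-r\varphi)(v_{i-1})$. By Lemma \ref{le-lln}(i), the $\zeta_i$ satisfy the
conditions of Lemma \ref{le-wald} with
$\mu=\min\{I_A,I_\infty+r|\gamma_A|\}-2\eta$. Hence
\[
\limsup_{k\to\infty}\frac{D_k(\hT)}{\ln k}\le
\frac{1+\eta}{\min\{I_A,\ I_\infty+r|\gamma_A|\}-2\eta}.
\]
Letting $\eta\to0$ and $r\uparrow\kappa$ through rational values gives $\fd$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Either condition on the errors implies Assumption \ref{as-null}, so Theorem
\ref{th-level} gives the first claim. The remaining claims follow from Theorem
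\ref{th-upper} and from Theorem \ref{th-lower} with $T=\hT$. For the last one we
use the standard fact that, if $\{k:|b_k-b|>\eta\}$ has density zero for every
$\eta>0$, then $b_k\to b$ along a set of density one.
\end{proof}

\end{document}
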